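\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bad}{\mathbf{Bad}}
\newcommand{\SD}{\mathbf{SD}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\epf}{\hspace*{\fill}$\boxtimes$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On a problem in flat dynamics:\\ superdense geodesics in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A geodesic in a compact flat $3$-manifold is superdense if, for some $C$ and every $n$, its initial segment of length $Cn^2$ comes within $1/n$ of every point. Let $S$ be a square-tiled surface of genus at least two. We show that the product of $S$ with a circle carries superdense geodesics, and that their directions form a set of Hausdorff dimension exactly $3/2$. In particular, the billiard in an L-shaped solid has superdense orbits. This settles the existence problem for superdense orbits in non-integrable flat systems of dimension three, left open by the work of Beck, Chen and Yang.
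\end{abstract}

\section{Introduction}

A half-infinite geodesic in a compact flat manifold of dimension $m$, possibly with singularities, is called {\em superdense} if there is a constant $C$ such that, for every $n\in\NN$, its initial segment of length $Cn^{m-1}$ comes within distance $1/n$ of every point. A comparison of volumes shows that no curve can become dense at a faster rate. On a torus, the classical transference theorems identify the superdense directions with the badly approximable ones. Thus a line in $\TT^3=\RR^3/\ZZ^3$ with direction $(\alpha,1,\beta)$ is superdense precisely when there is a $\kappa>0$ such that
\begin{equation}\label{bad}
\max\{|a|,|b|\}^2\,\|a\alpha+b\beta\|>\kappa\qquad\forall\ (a,b)\in\ZZ^2\setminus\{(0,0)\},
\end{equation}
where $\|\cdot\|$ is the distance to $\ZZ$. The set $\bad$ of such pairs $(\alpha,\beta)$ has Hausdorff dimension two.

Beck, Chen and Yang \cite[\S6.1]{BCY3} ask when superdensity can be achieved in {\em non-integrable} flat systems, where singularities split nearby orbits. For surfaces there is a satisfactory answer. On a square-tiled surface the superdense slopes are again the badly approximable ones \cite{BC}, and on any translation surface a direction is superdense if the corresponding Teichm\"uller geodesic is bounded \cite{South}.

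Much less is known in dimension three. The simplest non-integrable examples are the {\em prisms}
$$
M=S\times\TT ,
$$
where $S$ is a connected square-tiled surface of genus at least two. When $S$ consists of three squares arranged as an L, this is the L-solid translation manifold of \cite{BCYu}. Geodesics in $M$ whose direction has rationally independent coordinates are dense and uniformly distributed \cite{BCYd,BCYu,BCYk}, but these results give no rate. For the ergodic theory of prisms over other translation surfaces see \cite{ABHH,Forni}. A density bound with length $n^{2+\epsilon}$ in place of $Cn^2$ was stated for special directions in the published version of \cite{BCY3}. Its authors have since found an error in the three-dimensional arguments and have removed them from the arXiv version. To our knowledge, no example answering the following question has been found.

\medskip

\noindent{\bf The superdensity problem \ }{\em Does a non-integrable flat system of dimension three, such as the L-solid, have a superdense orbit?}

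\medskip

We answer this for every prism $M$. Let $\varphi_t$ be the linear flow on $S$ with velocity $(\alpha,1)$. By a geodesic with direction $(\alpha,1,\beta)$ we mean a path
$$
\cG(t)=\big(\varphi_t(P_*),\,z_*+\beta t\big)\qquad(t\ge0)
$$
whose first coordinate never meets a cone point. Write $\SD(S)$ for the set of $(\alpha,\beta)\in\RR^2$ for which {\em some} such geodesic is superdense. Write $\SD^*(S)$ for the subset on which {\em all} of them are superdense, with a common constant $C$.

\begin{theorem}\label{T1}
Let $S$ be a connected square-tiled surface of genus at least two. Then
$$
\dim\SD^*(S)=\dim\SD(S)=\tfrac32 .
$$
\end{theorem}

Here $\dim$ is Hausdorff dimension. Now let $Q$ be a polygon made of finitely many cells of the square grid. The billiard in $Q\times[0,h]$ unfolds to the linear flow on $S\times(\RR/2h\ZZ)$, where $S$ is glued from four copies of $Q$. The folding map is onto and does not increase distances. On rescaling the circle we obtain the following.

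\begin{corollary}
The billiard in any right prism over such a polygon has superdense orbits. Their initial directions form a set of Hausdorff dimension at least $3/2$.
\end{corollary}

\subsection{The main theorems}

Theorem \ref{T1} is obtained by fixing $\alpha$ and asking which $\beta$ are admissible. Let $a_k$ be the partial quotients of $\alpha$ and $p_k/q_k$ its convergents.

\begin{theorem}\label{T2}
Let $S$ be a connected square-tiled surface with $d$ squares. Suppose that $\alpha$ is irrational and that, for some $\eta>0$,
\begin{equation}\label{growth}
q_k^{1+\eta}\le q_{k+1}\le q_k^{1+\frac1{3d}}\qquad\text{for all large }k .
\end{equation}
Then
$$
\dim\{\beta\in\RR:(\alpha,\beta)\in\SD^*(S)\}=1 .
$$
\end{theorem}

Condition \eqref{growth} forces the partial quotients of $\alpha$ to be very large. The next theorem shows that some condition of this kind cannot be avoided.

\begin{theorem}\label{T3}
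Let $S$ be a connected square-tiled surface of genus at least two, and let $(\alpha,\beta)\in\SD(S)$. Then $(\alpha,\beta)\in\bad$ and
\begin{equation}\label{levy}
\lim_{k\to\infty}\frac{\log q_k}{k}=\infty .
\end{equation}
\end{theorem}

In particular $\alpha$ cannot be badly approximable. So a geodesic that is superdense in $S\times\TT$ never projects to one that is superdense in $S$.

\medskip

\noindent{\em Remark. } Both proofs use the product structure of $M$. We make no claim about cube-tiled manifolds that have singular edges in more than one direction.

\subsection{Theorems \ref{T2} and \ref{T3} $\ \Longrightarrow\ $ Theorem \ref{T1}}

We begin with the upper bound. It is well known that \eqref{levy} defines a set of dimension at most $1/2$, and the reason is short. Let $s>s'>1/2$ and choose $A$ with $A^{2(s-s')}\ge2\zeta(2s')$. For all large $k$, a number in $(0,1)$ satisfying \eqref{levy} lies in a continued fraction cylinder of order $k$ with $q_k\ge A^k$. Such a cylinder has length at most $q_k^{-2}$, and $q_k\ge a_1\cdots a_k$. Hence the $s$-th powers of these lengths sum to at most
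$$
A^{-2(s-s')k}\,\zeta(2s')^k\le2^{-k},
$$
and the set has $s$-dimensional measure zero. By Theorem \ref{T3}, it follows that $\dim\SD(S)\le\frac12+1$.

For the lower bound we use \cite[Lemma 3.2]{FLWW}. It states that if the integers $b_k\ge3$ tend to infinity, then the set of $\alpha\in(0,1)$ with $b_k\le a_k<2b_k$ for all $k$ has dimension
$$
\liminf_{k\to\infty}\frac{\log(b_1\cdots b_k)}{2\log(b_1\cdots b_k)+\log b_{k+1}} .
$$
Take $0<\delta<1/(3d)$ and $b_k=\lceil3\exp((1+\delta)^k)\rceil$. The dimension is then $1/(2+\delta)$. Every $\alpha$ in the set has $\log q_{k+1}/\log q_k\to1+\delta$, and so satisfies \eqref{growth}. By Marstrand's slicing inequality \cite[Chapter 7]{Falc}, a planar set whose vertical sections over a set $E$ all have dimension one has dimension at least $1+\dim E$. Theorem \ref{T2} therefore gives $\dim\SD^*(S)\ge1+1/(2+\delta)$. Now let $\delta\to0$.

\subsection{The symbolic form}\label{symb}

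A shear $(x,y)\mapsto(x-jy,y)$ with $j\in\ZZ$ turns $S$ into another surface with $d$ squares and replaces $\alpha$ by $\alpha-j$. It affects neither superdensity nor the $q_k$. So from now on $0<\alpha<1$.

Identify the union of the bottom edges of the squares with
$$
\mathcal E=[0,1)\times\{1,\dots,d\},
$$
and call the second coordinate the {\em sheet}. Let $\sigma_0$ be the permutation of the squares given by one step up, and $\sigma_1$ that given by one step right followed by one step up. They generate a transitive group. An orbit starting at $(x_0,i_0)\in\mathcal E$ is at $(x_t,i_t)\in\mathcal E$ at each integer time $t$, where
$$
c_t=\lfloor x_t+\alpha\rfloor,\qquad x_{t+1}=x_t+\alpha-c_t,\qquad i_{t+1}=\sigma_{c_t}(i_t).
$$
The {\em code} $c_0c_1c_2\dots$ is a Sturmian word. Define
$$
w_0=0,\qquad w_1=0^{a_1-1}1,\qquad w_{k+1}=w_k^{a_{k+1}}w_{k-1}\quad(k\ge1).
$$
The word $w_k$ has length $q_k$ and contains $p_k$ ones. Every finite subword of the code is a subword of $\lim_k w_k$; see \cite[Chapter 2]{Loth}. Let $u_k$ be the permutation of the sheets produced by reading $w_k$. By the recursion, each pair $u_k,u_{k+1}$ generates the same group as $\sigma_0,\sigma_1$.

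\medskip

\noindent{\em Notation. } We put $D=d!$, so that the $D$-th power of any permutation of the sheets is trivial. The manifold $M$ carries the product of the flat metrics. We write $A\ll B$ when $A$ is at most a constant multiple of $B$.

\section{The overall strategy for Theorem \ref{T2}}\label{strategy}

Fix $S$, and fix $\alpha$ satisfying \eqref{growth}. During a time $T$ of order $n^2$, an orbit in $S$ should visit a given ball of radius $1/n$ about $T/n$ times. We need these visiting times, multiplied by $\beta$, to come within $1/n$ of every point of $\TT$.

The visiting times depend on the orbit and on the ball, and there are too many possibilities to treat separately. However, under \eqref{growth} they always contain a translate of one fixed progression of bounded rank. It then remains to choose $\beta$ for a single progression at each scale.

\subsection{The progressions $\cP(n,T)$}

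Let $n$ be a large integer and let $n^2\le T\le n^3$. Define $l$ and $L$ by
$$
q_l\le n<q_{l+1},\qquad q_L\le T<q_{L+1}.
$$
Since $(1+\frac1{3d})^{d+1}\le e^{2/3}<2$, the upper bound in \eqref{growth} gives $q_{l+d+1}\le n^2$. The lower bound gives $(1+\eta)^{L-l-1}<3$. Hence
\begin{equation}\label{rank}
d+1\le L-l\le r_0,
\end{equation}
where $r_0$ depends only on $\eta$. Put
$$
A_l=\frac{q_{l+1}}n,\qquad A_k=a_{k+1}\quad(l<k<L),\qquad A_L=\frac T{q_L},\qquad N_k=\Big\lceil\frac{A_k}{2D}\Big\rceil ,
$$
and
$$
\cP(n,T)=\Big\{D\sum_{k=l}^Lj_kq_k\ :\ j_k\in\ZZ,\ 0\le j_k<N_k\Big\}.
$$

\begin{proposition}\label{P1}
Let $n$ be sufficiently large in terms of $\alpha$ and $d$. Given an orbit starting in $\mathcal E$ and a point $(x^*,i^*)\in\mathcal E$, there is an integer $t_0$ such that $t_0+\cP(n,T)\subset[0,3T]$ and
$$
i_t=i^*,\qquad|x_t-x^*|\le5/n\qquad\forall\ t\in t_0+\cP(n,T).
$$
\end{proposition}

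This is proved in \S\ref{secP1}.

\subsection{Resonant values of $\beta$}

We use Khintchine's flatness theorem; see \cite{KL}. It provides a constant $\omega\ge1$ with the following property. If a bounded open convex set in $\RR^m$, with $m\le r_0+2$, contains no integer point, then some non-zero integral linear form varies by at most $\omega$ on it. Put $C_1=2D\omega$ and
$$
\Xi(n,T)=\{\xi\in\RR\ :\ \|q_k\xi\|\le C_1/A_k\ \text{ for }l\le k\le L\}.
$$
Call $\beta$ {\em $(n,T)$-resonant} if $b\beta\in\Xi(n,T)$ for some integer $b$ with $1\le b\le C_1n$. We call $b$ a {\em witness}.

\begin{lemma}\label{Lflat}
If $\beta$ is not $(n,T)$-resonant, then $\beta\,\cP(n,T)$ comes within $1/n$ of every point of $\TT$.
\end{lemma}

\pf Suppose that the point $z$ is missed, and put $\theta_k=Dq_k\beta$. Let $k$ run only over the indices in $[l,L]$ with $N_k>\omega$. The set of $(y,(y_k)_k)$ with
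$$
-1<y_k<N_k,\qquad\Big|\sum_k\theta_ky_k-y-z\Big|<\frac1n
$$
contains no integer point. So some non-zero integral form $\sum_km_ky_k-hy$ varies on it by
$$
\frac{2|h|}n+\sum_k(N_k+1)\,|m_k-h\theta_k|\le\omega .
$$
Since $N_k>\omega$, we cannot have $h=0$. Thus $1\le|h|\le\omega n$ and $\|h\theta_k\|\le\omega/N_k$. The last inequality holds trivially for the omitted indices. As $\omega/N_k\le C_1/A_k$, the integer $b=D|h|$ is a witness.\epf

Although $\Xi(n,T)$ is defined by many inequalities, it has a simple description in terms of $\alpha$.

\begin{proposition}\label{P2}
There is a constant $C_2\ge1$, depending only on $d$ and $\eta$, such that $\Xi(n,T)$ splits into at most $C_2$ classes with the following property. If $\xi,\xi'$ lie in the same class, then there are integers $a,c$ with
$$
|a|\le C_2n,\qquad|\xi-\xi'-a\alpha-c|\le C_2/T .
$$
\end{proposition}

This is proved in \S\ref{secP2}. It is important that neither $C_1$ nor $C_2$ depends on $T/n^2$.

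\subsection{Trees of intervals}

Let $R\ge2$ be an integer. An {\em $R$-tree} consists of a closed interval, the root, together with a non-empty selection of the $R$ equal closed subintervals of the root, a non-empty selection of the $R$ equal closed subintervals of each of these, and so on. The root has level $0$, and $\lev I$ denotes the level of $I$. The {\em limit set} consists of the points determined by the infinite branches.

We need the following form of a theorem of Badziahin, Pollington and Velani. It is the case $i=j=1/2$ of the construction of the collections $\mathcal M_n$ in \cite[\S\S7.2--7.3]{BPV}.

\medskip

\noindent{\bf Theorem BPV \ }{\em Let $\alpha\in(0,1)$ satisfy $\inf_{q\in\NN}q^2\|q\alpha\|>0$. For every sufficiently large $R$ there are $\kappa\in(0,1)$ and an $R$-tree in $[0,1]$ such that each interval has at least $R/2$ children and \eqref{bad} holds for every $\beta$ in the limit set.}

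\medskip

The resonant values of $\beta$ will be removed from this tree by the next lemma. It is a variant of the generalised Cantor sets of \cite{BV}, and the proof is the potential argument familiar from \cite{FSU}.

\begin{lemma}\label{Lprune}
Let $W>0$, and let $\cT$ be an $R$-tree in which each interval has at least $m>2W$ children. Suppose that each $I\in\cT$ is assigned a family $\cF(I)$ of proper descendants with
$$
\sum_{J\in\cF(I)}W^{\lev I-\lev J}\le1 .
$$
Then $\cT$ has a subtree with the same root which contains no member of any $\cF(I)$, and in which each interval has at least $m-2W$ children.
\end{lemma}

\pf Let $\Phi(I)$ be the sum of $W^{\lev I-\lev J}$ over all pairs $(I',J)$ such that $I'$ is a proper ancestor of $I$, $J\in\cF(I')$, and $J$ is $I$ or a descendant of $I$. Then $\Phi$ vanishes at the root. If $\Phi(I)<1$, then $I$ belongs to no $\cF(I')$, and the sum of $\Phi$ over the children of $I$ is at most $W(\Phi(I)+1)<2W$. So fewer than $2W$ children have $\Phi\ge1$. Keep the others and repeat.\epf

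\section{Proof of Theorem \ref{T2}: Modulo Propositions \ref{P1} and \ref{P2}}

By \eqref{growth} we have $q_{k+1}\ll q_k^2$, so Theorem BPV applies to $\alpha$. Take $R$ large enough for that theorem, and so that
\begin{equation}\label{Rlarge}
R>C_1,\qquad R^{2/3}\ge12C_2,\qquad R\ge512 .
\end{equation}
Let $\cT$ and $\kappa$ be the resulting tree and constant, and let $\rho\le1$ be the length of the root. Choose $g\in\NN$ with $R^g\ge4R^3/\kappa$, and put $K=R^{g+2}/\rho$. We work at the scales
\begin{equation}\label{scales}
n=R^\nu,\qquad T=Kn^2\qquad(\nu\ge\nu_0),
\end{equation}
where $\nu_0$ is so large that $n\ge K$ and the results of \S\ref{strategy} apply.

\subsection{Counting resonant intervals}

A witness at scale $\nu$ satisfies $B\le b<RB$, where $B=R^\mu$ for some $0\le\mu\le\nu$. Fix $\mu$, $\nu$ and an interval $I\in\cT$ of level $3\mu+g$. We cover the $(n,T)$-resonant points of $I$ that have a witness in this range. As in \cite{ABV}, the difference of two inhomogeneous approximations is a homogeneous one, and this is controlled by \eqref{bad}.

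Fix a class of $\Xi(n,T)$ and an element $\xi^*$ of it. If $b\beta$ lies in this class, Proposition \ref{P2} gives integers $a,c$ with
\begin{equation}\label{triple}
|a|\le C_2n,\qquad|b\beta-\xi^*-a\alpha-c|\le C_2/T .
\end{equation}
Suppose that $(a,b,c)$ and $(a',b',c')$ arise in this way from two points of $I$. Let $\beta_0\in I$ belong to the limit set of $\cT$. Since $|I|\le R^{-g}B^{-3}$ and $T\ge KB^2$, we have
$$
|(b-b')\beta_0-(a-a')\alpha-(c-c')|\le\frac{2C_2}T+2RB\,|I|\le\frac\kappa{(RB)^2}<1 .
$$
If $|a-a'|\le RB$, then \eqref{bad} for $(\alpha,\beta_0)$ forces $a=a'$ and $b=b'$, and hence $c=c'$. So distinct triples have first entries more than $RB$ apart, and the number of triples is at most
$$
\frac{2C_2n}{RB}+1\le2R^{\nu-\mu}.
$$
By \eqref{triple}, each triple confines $\beta$ to an interval of length at most
$$
\frac{2C_2}{BT}\le\rho R^{-(2\nu+\mu+g+1)},
$$
and such an interval meets at most three intervals of level $2\nu+\mu+g+1$. Now sum over the classes. At most $6C_2R^{\nu-\mu}$ descendants of $I$ of that level contain an $(n,T)$-resonant point with a witness in $[B,RB)$. They lie $2(\nu-\mu)+1$ levels below $I$.

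\subsection{Removing them}

For $I$ of level $3\mu+g$, let $\cF(I)$ consist of these descendants for all $\nu\ge\max\{\mu,\nu_0\}$. For all other $I$ let $\cF(I)$ be empty. With $W=R^{2/3}$, it follows from \eqref{Rlarge} that
$$
\sum_{J\in\cF(I)}W^{\lev I-\lev J}\le6C_2\sum_{j\ge0}R^jW^{-2j-1}=\frac{6C_2R^{-2/3}}{1-R^{-1/3}}\le1 .
$$
Lemma \ref{Lprune} gives a subtree in which each interval has at least $R/2-2R^{2/3}\ge R/4$ children. By the mass distribution principle \cite[Chapter 4]{Falc}, its limit set has dimension at least $\log(R/4)/\log R$. No point $\beta$ of this set is resonant at any of the scales \eqref{scales}.

Take such a $\beta$ and any geodesic with direction $(\alpha,1,\beta)$. It reaches $\mathcal E\times\TT$ within time one. Let $(x^*,i^*,z)$ be any point of $\mathcal E\times\TT$. By Proposition \ref{P1} and Lemma \ref{Lflat}, within a further time $3Kn^2$ the geodesic visits a point $(x,i^*,z')$ with $|x-x^*|\le5/n$ and $\|z'-z\|\le1/n$.

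For $0<y<1$ the map $\varphi_y$ moves each bottom edge by a translation, and the images are dense in $S$ as $y$ varies. Hence by time $3Kn^2+2$ the geodesic has come within $6/n$ of every point of $M$. This holds for all large powers $n$ of $R$, uniformly in the geodesic. Therefore $(\alpha,\beta)\in\SD^*(S)$. Theorem \ref{T2} follows on letting $R\to\infty$.

\section{Proof of Proposition \ref{P1}}\label{secP1}

Say that the {\em block} $(k,i)$ occurs at time $t$ if $i_t=i$ and the code from position $t$ begins with $w_k$. By the recursion for $w_{k+1}$,
\begin{equation}\label{descend}
(k+1,i)\text{ occurs at }t\quad\Longrightarrow\quad(k,u_k^j(i))\text{ occurs at }t+jq_k\quad(0\le j<a_{k+1}).
\end{equation}
We shall repeatedly use the inequality $D(N_k-1)<A_k/2$.

\medskip

\noindent{\em Stage 1: The index $l$. } Any $q_{l+1}$ consecutive multiples of $\alpha$ leave gaps of length less than $2/q_{l+1}$ in $\TT$. The points whose code begins with $w_{l+1}$ form one of the intervals into which $[0,1)$ is cut by the points $-j\alpha$, $0\le j\le q_{l+1}$. So they lie within $2/n$ of one another. Fix one of them, $y_0$, and let $y_1,y_2,\dots$ be its orbit under the rotation. Choose $0\le r<q_{l+1}$ with $|y_r-x^*|\le2/n$. Let $i'$ be the sheet that is sent to $i^*$ by the first $r$ letters of $w_{l+1}$. Whenever $(l+1,i')$ occurs at time $t$, we have
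$$
i_{t+r}=i^*,\qquad|x_{t+r}-x^*|\le4/n .
$$

For $l\ge2$ the word $w_{l-1}$ is a prefix of $w_l$, so $w_{l+1}$ has period $q_l$. Each of its subwords of length $Dq_l$ is thus the $D$-th power of a cyclic rearrangement of $w_l$. Reading such a subword does not change the sheet, and changes $x$ by exactly $D(q_l\alpha-p_l)$.

Now $D(N_l-1)q_l<q_{l+1}/2$. So there is a progression $\{r'+Djq_l:0\le j<N_l\}$ inside $[0,q_{l+1}]$ having $r$ as an end point. Along it, $x$ changes by less than $D(N_l-1)/q_{l+1}+1/(2n)<1/n$. We conclude that, whenever $(l+1,i')$ occurs at time $t$, the orbit is on sheet $i^*$ and within $5/n$ of $x^*$ at all the times
\begin{equation}\label{bottom}
t+r'+Dj_lq_l\qquad(0\le j_l<N_l).
\end{equation}
Neither $i'$ nor $r'$ depends on $t$.

\medskip

\noindent{\em Stage 2: The index $L$. } Put $m=\lfloor T/q_L\rfloor$, so that $A_L/2\le m\le a_{L+1}$. The word $\lim_kw_k$ is a concatenation of copies of $w_L$ and $w_{L-1}$, in which every $w_{L-1}$ is followed by at least $a_{L+1}$ copies of $w_L$. Hence each of its subwords of length $(2m+1)q_L\le3T$ contains $w_L^m$. So $w_L^m$ appears in the code within $[0,3T]$, say from time $t_1$, when the sheet is $i$. As $D(N_L-1)<m$ and $u_L^D$ is trivial, the block $(L,i)$ occurs at all the times
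\begin{equation}\label{top}
t_1+Dj_Lq_L\qquad(0\le j_L<N_L).
\end{equation}

\medskip

\noindent{\em Stage 3: The indices in between. } Put $O_L=\{i\}$. For $k<L$, let $O_k$ be the union of the $u_k$-orbits of the elements of $O_{k+1}$. Then $O_k\subset O_{k-1}$. If equality holds for some $k<L$, then $O_k$ is invariant under both $u_k$ and $u_{k-1}$, and so consists of all the sheets. Thus $\#O_{L-j}\ge\min\{j,d\}$. By \eqref{rank}, it follows that $i'\in O_{l+1}$. Hence there are integers $0\le e_k<d$ with
$$
u_{l+1}^{e_{l+1}}\cdots u_{L-1}^{e_{L-1}}(i)=i' .
$$

The partial quotients tend to infinity. So for large $n$ we have $e_k+D(N_k-1)<a_{k+1}$ whenever $l<k<L$. Starting from \eqref{top}, apply \eqref{descend} for $k=L-1,\dots,l+1$ with $j=e_k+Dj_k$. The block $(l+1,i')$ occurs at all the times
$$
t_1+\sum_{l<k<L}e_kq_k+D\sum_{l<k\le L}j_kq_k\qquad(0\le j_k<N_k).
$$
All these occurrences lie inside the copy of $w_L^m$ found in Stage 2. In view of \eqref{bottom}, the proposition holds with $t_0=t_1+r'+\sum_{l<k<L}e_kq_k$.

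\section{Proof of Proposition \ref{P2}}\label{secP2}

For $\xi\in\Xi(n,T)$ and $l\le k\le L$, let $m_k$ be an integer nearest to $q_k\xi$. For $l<k<L$ we have $q_{k+1}=a_{k+1}q_k+q_{k-1}$ and $a_{k+1}\|q_k\xi\|\le C_1$. Therefore
$$
|m_{k+1}-a_{k+1}m_k-m_{k-1}|\le C_1+1 .
$$
Place two elements in the same class if the integers $m_{k+1}-a_{k+1}m_k-m_{k-1}$ agree for all $l<k<L$. By \eqref{rank} there are at most $(2C_1+3)^{r_0}$ classes.

Let $\xi,\xi'$ be in the same class. Put $\zeta=\xi-\xi'$ and $v_k=m_k-m_k'$. Then
$$
|q_k\zeta-v_k|\le\min\{1,\,2C_1/A_k\}\qquad(l\le k\le L),
$$
and $(v_k)$ satisfies the same recurrence as $(p_k)$ and $(q_k)$. Since $p_lq_{l+1}-p_{l+1}q_l=\pm1$, there are integers $a,c$ with $v_k=ap_k+cq_k$ for $l\le k\le L$. The first two indices give
$$
|a|=|q_{l+1}v_l-q_lv_{l+1}|\le q_{l+1}\frac{2C_1}{A_l}+q_l\le(2C_1+1)n .
$$
The last index gives
$$
|\zeta-a\alpha-c|\le\frac{|q_L\zeta-v_L|+|a|\,|q_L\alpha-p_L|}{q_L}\le\frac{2C_1}T+\frac{|a|}{q_Lq_{L+1}}\le\frac{4C_1+1}T ,
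$$
because $q_L>n$ and $q_{L+1}>T$. This proves the proposition, and with it Theorem \ref{T2}.

\section{Preliminaries for Theorem \ref{T3}}

During a time of order $n^2$, the projection to $\TT^3$ of a superdense geodesic returns only boundedly often to a ball of radius $1/n$. If \eqref{levy} fails, we shall find a ball for which all these returns take place in the same square of $S$, so that a corresponding ball in another square is missed. To do so we follow all the returns at once, as a single orbit on an auxiliary surface.

This section provides the arithmetic needed to control that surface, and a geometric lemma to be applied to it. From here on $s$ and $t$ are non-negative integers that denote scales.

\subsection{Two families of norms}

Throughout \S\S6.1--6.2 we fix $(\alpha,\beta)\in\bad$ and a constant $C_3\ge1$. Implied constants depend only on these. For $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in\RR^3$ put
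$$
X=\lambda_1-\alpha\lambda_2,\qquad Y=\lambda_2,\qquad Z=\lambda_3-\beta\lambda_2 ,
$$
$$
|\lambda|_s=\max\{2^s|X|,\ 4^{-s}|Y|,\ 2^s|Z|\}.
$$
The dual norm of a linear form $f=xX+yY+zZ$ is
$$
|f|_s^*=2^{-s}(|x|+|z|)+4^s|y| .
$$
The integral forms are those with $(x,y,z)=(a,\,a\alpha+b\beta+c,\,b)$, where $a,b,c\in\ZZ$. So \eqref{bad} gives the first of the bounds
\begin{equation}\label{lower}
|f|_s^*\gg1,\qquad|\lambda|_s\gg1\qquad\text{for all non-zero integral }f,\lambda\text{ and all }s .
\end{equation}
The unit ball of $|\cdot|_s$ has volume $8$. The theorems of Mahler and Minkowski on successive minima \cite[Chapter VIII]{Cas} therefore give the second bound. They also give three independent integer vectors with $|\lambda|_s\ll1$. Directly from the definitions, for $s'\le s\le s''$,
\begin{equation}\label{convex}
|\lambda|_s\le4^{s'-s}|\lambda|_{s'}+2^{s-s''}|\lambda|_{s''},\qquad
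|f|_s^*\le2^{s'-s}|f|_{s'}^*+4^{s-s''}|f|_{s''}^* .
\end{equation}

We use $X$ and $Y$ also as coordinates on $\RR^2$, and put
$$
\langle v\rangle_t=\max\{2^t|X(v)|,\ 2^{-t}|Y(v)|\}\qquad(v\in\RR^2).
$$
Call $t$ {\em thick} if $\langle v\rangle_t\ge1/4$ for all non-zero $v\in\ZZ^2$.

\begin{lemma}\label{Lthick}
If \eqref{levy} fails, then the set of thick $t$ has positive upper density.
\end{lemma}

\pf A non-zero $v\in\ZZ^2$ with $|Y(v)|<q_k$ has $|X(v)|\ge|q_{k-1}\alpha-p_{k-1}|\ge1/(2q_k)$. Hence $\lfloor\log_2q_k\rfloor$ is thick. Since $q_{k+2}\ge2q_k$, there are at least $k/2-1$ thick integers up to $\log_2q_k$.\epf

\subsection{Good pairs}

Define the linear map $\psi:\RR^3\to\RR^2$ by $\psi(\lambda)=(X(\lambda),0)$. For $0<\varepsilon\le1/4$, call the pair $(s,t)$ {\em $\varepsilon$-good} if $t$ is thick and
$$
\langle\psi(\lambda)-v\rangle_t\ge\varepsilon\qquad\text{for all }v\in\ZZ^2\text{ and all }\lambda\in\ZZ^3\text{ with }0<|\lambda|_s\le2C_3 .
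$$

\begin{lemma}\label{Lgood}
There are $\varepsilon>0$ and $h_0\in\NN$ with the following property. Suppose that $h\ge h_0$, that $t\ge3h$, and that $t$ and $t-h$ are thick. Then $(s,t)$ is $\varepsilon$-good for some $s$ with $h/4\le t-s\le3h$.
\end{lemma}

\pf Suppose not. For each $s$ in the stated range choose $\lambda^{(s)}\in\ZZ^3$ and $v^{(s)}\in\ZZ^2$ with
$$
0<|\lambda^{(s)}|_s\le2C_3,\qquad\langle\psi(\lambda^{(s)})-v^{(s)}\rangle_t<\varepsilon .
$$
No implied constant below depends on $\varepsilon$ or $h$.

We first show that a bounded number of consecutive $\lambda^{(s)}$ span $\RR^3$. By \eqref{lower} and \eqref{convex}, a non-zero integer vector cannot have bounded norm at two scales that are far apart. The same is true of an integral form. Hence there is a constant $H_1$ such that $\lambda^{(s)}$ and $\lambda^{(s+H_1)}$ are never proportional. The non-zero integral form
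$$
f^{(s)}=\det(\lambda^{(s)},\lambda^{(s+H_1)},\,\cdot\,)
$$
satisfies $|f^{(s)}|_s^*\ll1$. So there is a constant $H_2$ such that $f^{(s)}$ and $f^{(s+H_2)}$ are never proportional. With $H=H_1+H_2$, the vectors $\lambda^{(s)},\dots,\lambda^{(s+H)}$ therefore span $\RR^3$.

Put $s_0=t-3h$ and $s_1=\lfloor t-h/4\rfloor-H$. For $s_0\le s\le s_1$, choose a basis of $\RR^3$ among these vectors. Let $\chi_s:\RR^3\to\RR^2$ be the linear map sending each chosen $\lambda^{(j)}$ to $v^{(j)}$. The basis vectors have $|\cdot|_s\ll1$, and so their determinant is a bounded non-zero integer. By Cramer's rule there is a constant $N\in\NN$ such that
\begin{equation}\label{chi}
N\chi_s(\ZZ^3)\subset\ZZ^2,\qquad\langle\psi(\lambda)-\chi_s(\lambda)\rangle_t\ll\varepsilon\,|\lambda|_s\quad(\lambda\in\RR^3).
\end{equation}
If $\lambda\in\ZZ^3$ and $|\lambda|_s\ll1$, then $N(\chi_s-\chi_{s+1})(\lambda)$ is an integer vector with $\langle\cdot\rangle_t\ll\varepsilon$. As $t$ is thick, this vector vanishes when $\varepsilon$ is small enough. There are three independent such $\lambda$, so $\chi_s=\chi$ does not depend on $s$.

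Put $f_1=X\circ(\psi-\chi)$ and $f_2=Y\circ\chi$. We now fix $\varepsilon$, small enough for the previous step and for \eqref{chi} to give
\begin{equation}\label{f12}
|f_1|_s^*\le2^{-t},\qquad|f_2|_s^*\le2^t\qquad(s_0\le s\le s_1).
\end{equation}
Take $s=t-h+\lfloor h/8\rfloor$, which lies in this range if $h$ is large. By \eqref{convex},
$$
|f_2|_s^*\le2^t\,(2^{s_0-s}+4^{s-s_1})\ll2^{t-5h/4}.
$$
Moreover $|X\circ\chi|_s^*\le2^{-s}+2^{-t}$. So every $\lambda\in\ZZ^3$ with $|\lambda|_s\ll1$ satisfies
$$
\langle N\chi(\lambda)\rangle_{t-h}\ll2^{-h/8}+2^{-h/4}.
$$
Since $t-h$ is thick, this forces $\chi=0$ when $h$ is large. But then $f_1=X$ and $|f_1|_s^*=2^{-s}>2^{-t}$, contrary to \eqref{f12}.\epf

\begin{proposition}\label{P3}
Suppose that \eqref{levy} fails, and let $\varepsilon$ be as in Lemma \ref{Lgood}. For every $J$ there is a $B\in\NN$ such that, for infinitely many $s$, the pair $(s,t)$ is $\varepsilon$-good for at least $J$ integers $t\in[s,s+B]$.
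\end{proposition}

\pf Let $\delta>0$ be the upper density of the thick integers. Put $\Lambda=\lceil4/\delta\rceil$ and $h_i=h_0(13\Lambda)^i$ for $1\le i\le m$, where $m=\lceil3J/\delta\rceil$. The ranges $[h_i/4,3\Lambda h_i]$ are pairwise disjoint. Put $B=3\Lambda h_m$.

Call a thick $t$ {\em $i$-isolated} if $t-h$ is thick for no $h\in[h_i,\Lambda h_i]$. Among $\Lambda h_i$ consecutive integers, any two $i$-isolated ones differ by less than $h_i$. So the $i$-isolated integers have upper density at most $1/\Lambda\le\delta/4$. By Lemma \ref{Lgood}, every other thick $t\ge B$ belongs to an $\varepsilon$-good pair $(s,t)$ with $t-s\in[h_i/4,3\Lambda h_i]$.

Sum over $i$. For arbitrarily large $U$, there are at least $m\delta U/2\ge3JU/2$ distinct $\varepsilon$-good pairs with $s\le U$ and $s\le t\le s+B$. Each $s$ occurs in at most $B+1$ of them. Hence infinitely many $s$ occur in at least $J$.\epf

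\subsection{A crossing lemma}

Let $\Omega\subset\ZZ^2$ be a subgroup of finite index. A branched cover of $\RR^2/\Omega$ inherits the local coordinates $X,Y$. A segment is {\em vertical} if $X$ is constant on it and {\em horizontal} if $Y$ is constant on it. We measure heights by $Y$ and widths by $X$. Segments are understood to avoid the cone points. Since $\alpha$ is irrational, vertical segments are embedded.

The following statement may be viewed as a finite form of Masur's criterion \cite{Masur}.

\begin{lemma}\label{Lcross}
For all $\varepsilon\in(0,1)$ and $\Delta\in\NN$ there is a $J$ with the following property. Let $V\to\RR^2/\Omega$ be a connected cover, branched at most over a non-empty finite set $\Sigma$. Assume that the degree, $\#\Sigma$ and $[\ZZ^2:\Omega]$ are at most $\Delta$. Suppose that there are $J$ integers $t\in[0,t^*]$ for which the preimage of $\Sigma$ in $\RR^2$ is $\varepsilon$-separated in the norm $\langle\cdot\rangle_t$. Then every vertical segment $\Gamma\subset V$ of height $2^{t^*}$ meets every horizontal segment $\Gamma'\subset V$ of width $1$.
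\end{lemma}

\pf The first return map of the horizontal flow to $\Gamma$ is an interval exchange. Its discontinuities come from the two ends of $\Gamma$ and from the at most $\Delta^2$ incoming horizontal separatrices. So it has at most $m=\Delta^2+3$ intervals. These sweep out rectangles with disjoint interiors. The left sides of the rectangles cover $\Gamma$, and so do the right sides.

Put $Q=5(2m+\Delta)\Delta^2/\varepsilon$. Discard those $t$ for which $2^t\le Q$, or $2^{t^*-t}\le Q$, or $2^t$ times the width of some rectangle lies in $[1/Q,Q]$. The number discarded is bounded in terms of $\varepsilon$ and $\Delta$. So for large $J$ one of the given $t$ remains.

Pass to the coordinates $(2^tX,2^{-t}Y)$, which preserve area. Now $\Gamma$ and $\Gamma'$ are longer than $Q$. Each rectangle is either {\em narrow}, of width less than $1/Q$, or {\em wide}, of width greater than $Q$. As $V$ has area at most $\Delta^2$, a wide rectangle has height less than $\Delta^2/Q$. By the {\em short sides} we mean the horizontal sides of the narrow rectangles and the vertical sides of the wide ones. There are at most $2m$ of them, each shorter than $\Delta^2/Q$.

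Let $U$ be the union of the closed narrow rectangles. A point of $\Gamma$ that lies on no short side has a narrow rectangle on either side of it, and so is interior to $U$. It follows that the boundary of $U$ is contained in the union of the short sides.

In the torus, place the points of $\Sigma$ and the projections of the short sides in the interiors of at most $2m+\Delta$ closed discs of radius $\Delta^2/Q$. Whenever two discs meet, replace them by a disc that contains both and whose radius is the sum of their radii. We end with pairwise disjoint discs of radius less than $\varepsilon/4$. By the separation hypothesis, each is embedded and contains at most one point of $\Sigma$. Their preimage in $V$ is therefore a disjoint union of closed topological discs, and its complement $V'$ is connected.

Both $\Gamma$ and $\Gamma'$ are too long to lie over a single disc, so both meet $V'$. The points of $\Gamma\cap V'$ belong to $U$, and $V'$ misses the boundary of $U$. Hence $V'\subset U$. A point of $\Gamma'\cap V'$ thus lies on a horizontal segment that crosses a narrow rectangle and has both ends on $\Gamma$. Since $\Gamma'$ is longer than $Q$, it contains one of these ends.\epf

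\section{Proof of Theorem \ref{T3}}

Let $\cG(\theta)=(\varphi_\theta(P_*),z_*+\beta\theta)$ be superdense. Thus there is a $C$ such that $\cG([0,Cn^2])$ comes within $1/n$ of every point of $M$, for every $n$.

\subsection{The direction is badly approximable}

Let $(a,b)\in\ZZ^2$ be non-zero, and choose $c\in\ZZ$ with $|a\alpha+b\beta+c|=\|a\alpha+b\beta\|$. The function $ax+cy+bz$ maps $M$ onto $\TT$, with Lipschitz constant $\ll\max\{|a|,|b|\}$. Take $n$ to be a large fixed multiple of $\max\{|a|,|b|\}$. Then the image of $\cG([0,Cn^2])$ comes within $1/4$ of every point of $\TT$. This image is an arc of length at most $Cn^2\|a\alpha+b\beta\|$. Hence $Cn^2\|a\alpha+b\beta\|\ge1/2$, which gives \eqref{bad}. In particular, $\alpha$ is irrational.

\subsection{The auxiliary surface}

Suppose for a contradiction that \eqref{levy} fails. Let $\Omega\subset\ZZ^2$ be the lattice of integrals of $(dx,dy)$ over closed curves in $S$. Integration from a vertex defines a cover
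$$
\pi:S\to\RR^2/\Omega ,
$$
branched at most over $\ZZ^2/\Omega$. Its degree is at least two, because $S$ is not a torus. By the choice of $\Omega$ it is surjective on fundamental groups. So its pull-back to $\RR^2$ is connected.

Put $C_3=C+2+|\alpha|+|\beta|$. For a scale $s$, let
$$
F=\{0\}\cup\{\lambda\in\Omega\times\ZZ\ :\ |\lambda|_s\le C_3,\ \lambda_2>0\}.
$$
By \eqref{lower}, $\#F$ is bounded independently of $s$. So we can fix $\Delta$ with $d^{\#F}\le\Delta$ and $d\,\#F\le\Delta$ for all $s$. Take $\varepsilon$ from Lemma \ref{Lgood}, then $J$ from Lemma \ref{Lcross}, and then $B$ from Proposition \ref{P3}. Finally, let $s$ be a sufficiently large scale provided by that proposition, and put $n=2^s$.

Define
$$
V=\big\{(P_\lambda)_{\lambda\in F}\in S^F\ :\ \pi(P_\lambda)=\pi(P_0)-\psi(\lambda)\ \text{ for all }\lambda\in F\big\}
$$
and
$$
\widetilde\Sigma=\bigcup_{\lambda\in F}\big(\ZZ^2+\psi(\lambda)\big).
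$$
If $(s,t)$ is $\varepsilon$-good, then the cosets in this union are distinct and $\widetilde\Sigma$ is $\varepsilon$-separated for $\langle\cdot\rangle_t$. In particular, at most one coordinate of a point of $V$ is a vertex of $S$. So $V$ is a surface, and the map $(P_\lambda)\mapsto\pi(P_0)$ is a cover of $\RR^2/\Omega$ of degree at most $\Delta$, branched at most over $\widetilde\Sigma/\Omega$.

The surface $V$ is connected. To see this, pull it back to $\RR^2$. The fundamental group of $\RR^2\setminus\widetilde\Sigma$ is generated by loops that each go round one puncture. The loops round the points of $\ZZ^2+\psi(\lambda)$ act trivially on every coordinate of the fibre other than $P_\lambda$. On that coordinate they generate a transitive group, since the pull-back of $\pi$ is connected. Hence the monodromy is transitive on the whole fibre.

\subsection{The missed ball}

For $\lambda\in F$ we have $\lambda_2(\alpha,1)\equiv-\psi(\lambda)$ modulo $\Omega$. Therefore
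$$
\Gamma:\quad\theta\longmapsto\big(\varphi_{\theta+\lambda_2}(P_*)\big)_{\lambda\in F}\qquad(0\le\theta\le2^{s+B})
$$
is a vertical segment in $V$. Next let $P$ run along the horizontal mid-line of one square of $S$, and write $P-\psi(\lambda)$ for the point reached by moving horizontally from $P$. Then
$$
\Gamma':\quad P\longmapsto\big(P-\psi(\lambda)\big)_{\lambda\in F}
$$
is a horizontal segment in $V$ of width $1$. By Lemma \ref{Lcross}, with $t^*=s+B$, the two segments meet. Thus there is a time $\theta_0\le2^Bn$ at which $P=\varphi_{\theta_0}(P_*)$ lies on the mid-line and
\begin{equation}\label{same}
\varphi_{\theta_0+\lambda_2}(P_*)=P-\psi(\lambda)\qquad\forall\ \lambda\in F .
\end{equation}

Choose $P'\ne P$ with $\pi(P')=\pi(P)$. The point $\pi(P)$ is at distance at least $1/2$ from the branch points, so $P$ and $P'$ are at distance at least $1/2$ in $S$. By superdensity, there is a $\theta\in[0,Cn^2]$ such that $\cG(\theta)$ is within $1/n$ of $(P',z_*+\beta\theta_0)$.

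On projecting to $(\RR^2/\Omega)\times\TT$, we find that $(\theta-\theta_0)(\alpha,1,\beta)$ is within $1/n$ of some $\lambda\in\Omega\times\ZZ$. For large $s$ this gives
$$
|\theta-\theta_0-\lambda_2|\le1/n,\qquad|\lambda|_s\le C_3,\qquad\lambda_2\ge-2^Bn-1 .
$$
If $\lambda\ne0$, then \eqref{lower} at the scale $s-j$, with $j$ a large constant, shows that $|\lambda_2|\gg n^2$. For large $s$ this forces $\lambda_2>0$. In either case $\lambda\in F$.

By \eqref{same}, the point $\varphi_{\theta_0+\lambda_2}(P_*)$ is within $C_3/n$ of $P$. It is also within $1/n$ of $\varphi_\theta(P_*)$, and so within $2/n$ of $P'$. For large $n$ this is impossible. Hence \eqref{levy} holds, and the proof of Theorem \ref{T3} is complete.

\end{document}
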